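# Rational solutions of Painlevé III: all poles and zeros, uniformly in both parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bothner and Miller found the large-$n$ asymptotics of the rational Painlevé III solutions $u_n(\cdot\,;m)$ for fixed $m$. We locate every pole and zero, for all $n$ and all complex $m$, with an absolute constant in the error. We deduce equilibrium asymptotics, elliptic asymptotics and the limiting pole distribution for $m=O(n)$. This includes $m$ proportional to $n$ and $m$ exponentially close to a half-integer.

## 1. Results

Put $\mu=m+\frac12$, $A=2(n+m)$ and $B=2(n-m)$. For $n\ge1$ the equation
$$u''=\frac{u'^2}{u}-\frac{u'}z+\frac{Au^2+B}{z}+u^3-\frac1u \tag{1}$$
has the rational solution
$$u_n(z;m)=\frac{S_n(z;\mu-1)\,S_{n-1}(z;\mu)}{S_n(z;\mu)\,S_{n-1}(z;\mu-1)}. \tag{2}$$
Our $z$ is $2x$ in [BM]. The Umemura polynomial $S_n$ is monic of degree $n(n+1)/2$. By [KM, CLL] it is a constant multiple of
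$$\tau_n=\det(g_{2i-l})_{i,l=1}^n,\qquad g(k)=\sum g_lk^l=e^{zk}(1+k)^\mu .$$
The symmetries
$$S_n(-z;-\mu)=\pm S_n(z;\mu),\qquad u_n(-z;-m)=1/u_n(z;m) \tag{3}$$
show that the restrictions on $\operatorname{Re}m$ below lose nothing.

### Previous results

For **fixed** $m$, Bothner and Miller [BM] proved that $u_n(ny)$ is an algebraic function of $y$ up to $O(1/n)$ outside an eye-shaped region. For $m\notin\mathbb Z+\frac12$ they proved an elliptic approximation inside the two halves of the eye, away from its poles and zeros. They found the pole density of the approximation. They could not transfer it to $u_n$, because they could not exclude extra pole–zero pairs. They treated half-integers separately, and announced a study of the double-scaling limit in which $m$ tends to a half-integer.

Barhoumi, Lisovyy, Miller and Prokhorov [BLMP] later treated $z=O(1/n)$, again for fixed $m$. The limit $m\to\infty$ for fixed $n$ is in [CLL]. I know of no large-$n$ theorem in which $m$ varies with $n$.

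### The approximating points

Let $\mathbb H=\{\operatorname{Re}>0\}$ and $p=(\alpha,\beta,\gamma,\delta)\in\mathbb H^4$. Take the half-plane $H=\{\operatorname{Im}\eta\ge0\}$ and, for each entry $q$ of $p$, a strip $\Pi_q=\{0\le \operatorname{Im}\eta\le2\pi\operatorname{Re}q\}$. Parametrize $\partial H$ and the lower boundary lines by $s=\eta$, and the upper lines by $s=2\pi iq-\eta$. Group the nine lines into cyclically ordered triples in one of two ways:

- **Type I:** $(\alpha,\beta,H),\ (\alpha,\delta,\gamma),\ (\beta,\gamma,\delta)$.
- **Type II:** $(\alpha,\beta,H),\ (\alpha,\beta,\delta),\ (\gamma,\gamma,\delta)$.

In each triple, glue the point $-s$ of each line to the point $s$ of the next, for all $s\geq0$. The resulting flat surface $\Sigma(p)$ is a sphere with three punctures. Let $\lambda$ be its coordinate that is $\infty$ at the end containing $H$, $0$ at the other end of $\Pi_\alpha$, and $1$ at the third end. Then
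$$d\eta^2=\frac{R(\lambda)\,d\lambda^2}{\lambda^2(\lambda-1)^2},\qquad R=X^2\lambda^3+Y\lambda^2+\cdots,\quad R(0)=N^2,\quad R(1)=M^2 .$$
Here $(N,M)=(\alpha+\beta+\gamma,\gamma+\delta)$ in type I and $(\alpha+\beta+\gamma+2\delta,\gamma)$ in type II. Thus $X(p),Y(p)$ solve Bohr–Sommerfeld equations: the elliptic integrals of $d\eta$ between roots of $R$ equal $2\pi iq$.

The sign of $X$ is fixed by $\eta\sim2X\sqrt\lambda$ in $H$, where $\sqrt1=1$ and the cut is the midline of $\Pi_\beta$. The function $X$ is homogeneous of degree one. It extends continuously to $\overline{\mathbb H}{}^4$ by Lemma 4.

For $\operatorname{Re}m\ge-\frac12$, write $m=\ell+m_0$ with $\ell\in\mathbb Z$ and $-\frac12\le\operatorname{Re}m_0<\frac12$. Put
$$\sigma=\frac1{2\pi i}\operatorname{Log}(2\cos\pi m_0).$$
A *label* is a triple of integers $a,b,c\ge0$ with $a+b+c=n-1$. If $c\le\operatorname{Re}m$, assign to it type I, the sign $\epsilon=1$, and
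$$p=\left(a+\tfrac12,\ b+\tfrac12,\ c+\tfrac12,\ m-c\right).$$
Otherwise assign type II, the sign $\epsilon=(-1)^{c-\ell}$, and
$$p=\left(a+\tfrac{1+\epsilon m_0}2+\sigma,\ \ b+\tfrac{1+\epsilon m_0}2-\sigma,\ \ \mu,\ \ \tfrac{c-m-\epsilon m_0}2\right).$$
Set $X_{abc}=\epsilon X(p)$. If $\cos\pi m=0$, set $X_{abc}=0$ in type II.

### New results

**Theorem 1 (all zeros).** There is an absolute constant $C$ such that, for all $n\ge1$ and $\operatorname{Re}m\ge-\frac12$, the zeros of $S_n(\cdot\,;\mu)$, counted with multiplicity, can be indexed by the labels so that
$$|z_{abc}-X_{abc}|\le C\,(1+|X_{abc}|)^{1/3}.$$

Now let $m$ depend on $n$, with $\operatorname{Re}m\ge0$ and
$$\frac mn\to\nu=\nu_1+i\nu_2,\qquad \frac{\log|\cos\pi m|}{2\pi n}\to\kappa\in[-\infty,\infty). \tag{4}$$
Every sequence $m=O(n)$ has such limits along a subsequence. The cases in [BM] have $\nu=0$ and $\kappa\in\{0,-\infty\}$. The range $\nu=0$, $-\infty<\kappa<0$ is the transition between them.

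On the real triangle $a,b,c\ge0$, $a+b+c=1$, define
$$y_0=X^{\rm I}(a,b,c,\nu-c)\quad(c\le\nu_1),$$
$$y_\pm=\pm X^{\rm II}\!\left(a\pm\tfrac{i\nu_2}2-i\kappa,\ b\pm\tfrac{i\nu_2}2+i\kappa,\ \nu,\ \tfrac{c-\nu\mp i\nu_2}2\right)\quad(c\ge\nu_1),$$
with $y_\pm=0$ if $\kappa=-\infty$. Let $\mathcal E$ be the union of the three images, and put
$$\rho=(y_0)_*(da\,db)+\tfrac12(y_+)_*(da\,db)+\tfrac12(y_-)_*(da\,db).$$

**Theorem 2 (distribution and exterior asymptotics).** Assume (4).

1. For each of the four polynomials in (2), the measure $n^{-2}\sum_{\text{zeros}}\delta_{z/n}$ converges weakly to $\rho$. Every neighbourhood of $\mathcal E$ eventually contains all the points $z/n$. There is no cancellation in (2) at $z\neq0$.
2. Let $\Omega$ be the component of $\hat{\mathbb C}\setminus\mathcal E$ containing $\infty$. The root $V$ of
$$V^4+\frac{2(1+\nu)V^3+2(1-\nu)V}{y}=1$$
with $V(\infty)=1$ is holomorphic in $\Omega$. Locally uniformly there,
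$$u_n(ny)=V(y)+O\big(|m/n-\nu|+n^{-2}\big).$$

Fix $c_0>0$. Call a label *interior* if $|p|\le n/c_0$ and $\operatorname{Re}q\ge c_0n$ for every entry $q$, except possibly $\gamma$ in type II.

**Theorem 3 (elliptic asymptotics).** Let $\operatorname{Re}m\ge0$. For an interior label, let $U(w)$ be the solution of
$$U'^2=U^4+2\hat AU^3+\hat CU^2-2\hat BU+1 \tag{5}$$
with $U\sim-1/w$ at $0$, where $\hat A=A/X_{abc}$, $\hat B=B/X_{abc}$ and $\hat C=6+4Y(p)/X(p)^2$. For large $n$, $U$ is doubly periodic. Uniformly in $m$, in the interior label and in bounded $w$,
$$z_{abc}=X_{abc}+O(1/n),\qquad \operatorname{dist}_{\hat{\mathbb C}}\big(u_n(X_{abc}+w),\,U(w)\big)=O(1/n).$$
The poles and zeros of the two functions correspond one to one.

Under (4), the maps $y_0$ and, if $\kappa>-\infty$, $y_\pm$ are local diffeomorphisms on the interiors of their domains. For every compact $K$ in the union of the images of these interiors, the approximations cover $nK$ if $c_0$ is small enough.

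**Corollary.** For fixed $m\notin\mathbb Z+\frac12$, the extra pole–zero pairs allowed in [BM, Corollary 2] do not occur, and the density theorem [BM, Theorem 3] holds for $u_n$ itself.

Near edges and corners, Theorem 1 locates the poles, but we do not determine the local form of $u_n$ there.

### Method and credit

We identify each zero exactly with a conformal invariant of a surface grafted from three ideal triangles, and compare that surface with $\Sigma(p)$. Grafting is due to Thurston; see [GM, GG] for meromorphic versions, including results like Lemmas 5 and 6. Strip decompositions are as in [BS]. Grafted and flat closed surfaces are compared in [D, G]. Labelling Painlevé poles by Riemann surfaces appears in [MR], for Painlevé IV.

We use the theorems of Koebe and Bloch, basic quasiconformal theory [LV], and the following two facts. Braces denote the Schwarzian derivative.

- **Nehari.** If $f$ is univalent on a disc of radius $\varrho$, then $|\{f,\cdot\}|\le6/\varrho^2$ at its centre.
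- **Teichmüller–Wittich–Belinskii (TWB).** A quasiconformal map whose Beltrami coefficient satisfies $\iint_{|\lambda|<1}|\mathsf b|\,|\lambda|^{-2}dA<\infty$ has a nonzero complex derivative at $0$.

## 2. The equation near a zero of $S_n$

For $v=1/u$ and $\varsigma=\pm1$, equation (1) is equivalent to
$$v'=\varsigma+\frac{1+\varsigma A}{z}v+rv^2,\qquad r'=(1-r^2)v-\frac{(2+\varsigma A)r+B}{z}. \tag{6}$$
The same holds for $v=u$, with $(A,B)$ replaced by $(-B,-A)$. Laurent expansion shows that each pole or zero of $u$ at $z\ne0$ is a regular point, with $v=0$, in one of these four charts.

Replacing $1/z,A/z,B/z$ by $0,\hat A,\hat B$ gives four charts with the same property for nonconstant solutions of (5). At a pole of such a solution, $2r=\hat A^2-\hat C$.

**Lemma 1.** Let $u$ solve (1), and let $U$ be a nonconstant solution of (5) with bounded coefficients. Suppose that $1/z_0$, $A/z_0-\hat A$ and $B/z_0-\hat B$ are $O(t)$ as $t\to0$. Suppose also that in one chart the data $(v,r)$ of $u$ at $z_0$ and of $U$ at $0$ are bounded and differ by $O(t)$. Then $\operatorname{dist}_{\hat{\mathbb C}}(u(z_0+w),U(w))=O(t)$ for bounded $w$, and poles and zeros correspond one to one.

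*Proof.* The function $U$ is meromorphic in $\mathbb C$. So any segment splits into finitely many pieces, on each of which $U$ is regular in one chart. The systems (6) and the changes of chart are analytic in $1/z_0,A/z_0,B/z_0$. Analytic dependence on parameters and compactness give the estimate. The zeros of $v$ are simple, with $v'=\pm1$, so they correspond. ∎

Let $W_j$ be the space of functions $g(k)P(k)$, with $P$ a polynomial, whose odd part is $O(k^{2j+1})$. When $\tau_j\ne0$, it contains a unique $\psi_j=gP_j$ with $P_j=k^j+\pi_jk^{j-1}+\cdots$. By Cramer's rule, $\tau_jP_j$ is the determinant with rows $(g_{2i-1-l})_{l=0}^j$ for $1\le i\le j$, followed by $(k^l)_{l=0}^j$. Hence
$$[k^{2j+1}]\psi_j=\frac{\tau_{j+1}}{\tau_j},\qquad P_j(0)=\pm\frac{\tau_{j-1}}{\tau_j},\qquad P_j(1)=\frac{\tau_j(z;\mu-1)}{\tau_j(z;\mu)}.$$
For the last identity, subtract adjacent columns and remove the factor $1-k^2$ from $(1-k)g$ by row operations. In particular, $u:=u_n=\psi_n(1)/\psi_{n-1}(1)$.

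**Lemma 2.** The nonzero zeros of the four polynomials in (2) are simple and pairwise distinct. Those of $S_n(\cdot\,;\mu)$ are poles of $u$ with residue $-1$. At such a zero, in the chart $v=1/u$, $\varsigma=-1$,
$$2z(\mu+\pi_{n-1})=\tfrac12z^2(r-1)-(n+m)^2+\tfrac14 . \tag{7}$$

*Proof.* Put $\omega=\pi_n-\pi_{n-1}$. Since $\partial_z\psi_j\in W_j$, comparison of leading coefficients gives
$$\partial_z\psi_{n-1}=\psi_n-\omega\psi_{n-1},\qquad \partial_z\psi_n=k^2\psi_{n-1}+\omega\psi_n .$$
The coefficient of $k^{2n-1}$ in the first equation gives $\pi_j=-S_j'/S_j$, by induction. Setting $k=1$ gives
$$u'=1-u^2+2\omega u. \tag{8}$$

Next consider $\chi_j=(1-k^2)(k\partial_k-z\partial_z-\mu-j)\psi_j\in W_j$. The polynomial $\chi_j/g$ has degree at most $j+1$ and vanishes at $k=1$. Its coefficient of $k^{j+1}$ is $f_j:=\mu+(z\pi_j)'$. Therefore
$$\chi_{n-1}=f_{n-1}(\psi_n-u\psi_{n-1}),\qquad \chi_n=f_n(k^2\psi_{n-1}-\psi_n/u).$$
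The coefficients of $k^{2n-1}$ and $k^0$, respectively, give
$$f_{n-1}=(\mu-n-z\omega)/u,\qquad f_n=(\mu+n+z\omega)u. \tag{9}$$

By (8), $f_n=(\mu+n)u+\frac z2(u'+u^2-1)$ and $f_{n-1}=(\mu-n)v+\frac z2(v'+v^2-1)$, where $v=1/u$. Compare double poles with the definition of $f_j$. The nonzero zeros of $S_n$ and $S_{n-1}$ are then simple, and are the poles with residue $-1$ of $u$ and $1/u$, respectively. By (3), the other two polynomials correspond to residue $+1$.

From (8), (9) and $(z\omega)'=f_n-f_{n-1}$ we get $(f_n+f_{n-1})'=2\omega(z\omega)'$. It follows that
$$z(\pi_n+\pi_{n-1})=z(f_n+f_{n-1}-2\mu)-(z\omega)^2,$$
because both sides have the same derivative and tend to $-n^2$ at infinity. Equivalently,
$$2z(\mu+\pi_{n-1})=z(f_n+f_{n-1})-z\omega(z\omega+1).$$
By (6) and (8), $z\omega=z/v+n+\mu-1-\frac12z(r+1)v$. Substitute this and (9), and let $v\to0$, to obtain (7). ∎

## 3. The function $X$

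Put $\lambda=\cosh^2\theta$, so that $d\theta^2=d\lambda^2/(4\lambda(\lambda-1))$. The cylinder $\mathbb C/\pi i\mathbb Z$ covers the $\lambda$-plane twice. A quasiconformal map fixing $0,1,\infty$ lifts to $\theta\mapsto\theta+\varphi(\theta)$, with $\varphi$ odd and $\pi i$-periodic.

**Lemma 3.** Suppose its Beltrami coefficient $\mathsf b$, written in the coordinate $\theta$, satisfies $|\mathsf b|\le\frac12$ and has support of finite $\theta$-area. Then $\varphi_\infty=\lim_{\operatorname{Re}\theta\to+\infty}\varphi$ exists, and
$$\Big|\varphi_\infty-\frac2\pi\iint\mathsf b\,dA_\theta\Big|\le\frac4\pi\iint|\mathsf b|^2dA_\theta ,$$
where the integrals are over the $\lambda$-plane.

*Proof.* The limit exists by TWB, so $\varphi$ is bounded. On the cylinder, take compactly supported cutoffs $\chi\uparrow1$ with $\|\nabla\chi\|_2\to0$. We have $\|\partial(\chi\varphi)\|_2=\|\bar\partial(\chi\varphi)\|_2$ and $\bar\partial\varphi=\mathsf b(1+\partial\varphi)$. These give $\|\partial\varphi\|_2\le2\|\mathsf b\|_2$. By Stokes' theorem, $\pi\varphi_\infty=\iint_{\rm cyl}\mathsf b(1+\partial\varphi)\,dA$. Apply Cauchy–Schwarz. ∎

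Suppose such a map between two of our surfaces preserves the midline of $\Pi_\beta$ and is the identity high up in $H$. Then it multiplies $X$ by $e^{-\varphi_\infty}$.

To change $q$ to $q+t$, use the map $\eta\mapsto\eta+it\operatorname{Im}\eta/\operatorname{Re}q$ on $\Pi_q$ and the identity elsewhere. Its Beltrami coefficient in $\eta$ is $-t/(2\operatorname{Re}q)+O(t^2)$. These maps are conformal on $H$ and tend to the identity, so $R$ is continuous in $p$. By Lemma 3, $X$ is holomorphic and
$$\partial_q\log X=2\int\theta_\eta^2\,d\eta, \tag{10}$$
where the integral is along any horizontal line of $\Pi_q$.

**Lemma 4.**

(a) The coefficients of $R$ are $O(|p|^2)$.

(b) If $\operatorname{Re}\alpha\ge c_1|p|$, then $|X|\ge c_2|p|$, where $c_2>0$ depends only on $c_1>0$.

(c) $X$ is Hölder continuous of exponent $\frac14$ on bounded subsets of $\mathbb H^4$.

(d) In type II put $L=\alpha+\beta$. If $|\arg L|\le\pi/4$ and $\operatorname{Im}\alpha/|L|\to+\infty$, then $X/L\to0$ uniformly.

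*Proof.* (a) The four segments $[0,2\pi iq]$ form a connected graph $\Gamma$ of flat length $O(|p|)$. It contains the roots of $R$ and separates $0,1,\infty$ from one another. Its spherical diameter is therefore bounded below. So it contains an arc in a fixed disc with diameter bounded below. A cubic of norm one is bounded below outside small discs about its roots. Hence this arc has flat length $\gtrsim\|R\|^{1/2}$.

(b) Otherwise take $|p|=1$ and a limit $R\to R_0$ with $\deg R_0\le2$. Every circle $|\lambda|=\varrho>1$ meets all horizontal lines of $\Pi_\alpha$, so its flat length is at least $2\pi c_1$. This forces $\deg R_0=2$. Thus exactly one root of $R$ escapes to infinity. Then $\Gamma$ eventually crosses each annulus $\varrho_0<|\lambda|<\varrho$, whose limiting flat width is of order $\log\varrho$. This contradicts the bound on the length of $\Gamma$.

(c) Let $|p|\le1$. We have $\theta_\eta^2=\lambda(\lambda-1)/4R$. For a set $\mathcal B$ of flat area $|\mathcal B|$, Hölder's inequality gives
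$$\iint_{\mathcal B}|\theta_\eta|^2dA_\eta\le C|\mathcal B|^{1/4}\Big(\iint_{\mathbb C}\frac{dA_\lambda}{|R|^{1/3}|\lambda(\lambda-1)|^{2/3}}\Big)^{3/4}\le C|\mathcal B|^{1/4}|X|^{-1/2}. \tag{11}$$
The last step uses $|R|^{-1/3}\le|X|^{-2/3}\sum_j|\lambda-\lambda_j|^{-1}$, where the $\lambda_j$ are the roots.

Split the line in (10) into the segment $|\operatorname{Re}\eta|\le T$, with $T\in[50,51]$, and two tails. From the start of each tail, draw a simple loop around the puncture at which that tail ends:

- For $0$ or $1$, go vertically once around the end and return along the original line.
- For $\infty$, go vertically in both directions until height $T$ in $H$, and close horizontally.

These loops have bounded length and enclose no root of $R$. Inside each, $\theta_\eta^2d\eta=d\lambda/4\sqrt R$ has a holomorphic primitive, on the double cover in the case of $\infty$. By the maximum principle, the tail integral is at most $2\oint|\theta_\eta|^2|d\eta|$.

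Now average over $T$ and over the height of the line, and apply (11). The horizontal pieces in $\Pi_q$ contribute $O(|X|^{-1/2}(\operatorname{Re}q)^{-3/4})$. The other pieces contribute $O(|X|^{-1/2})$. With (a), this gives $|\partial_qX|\le C(\operatorname{Re}q)^{-3/4}$. Integrate along $p\to p+t\mathbf 1\to p'+t\mathbf 1\to p'$, where $t=|p-p'|$.

(d) Glue $H$ and one strip $\Pi_L$ according to the triple $(L,L,H)$. This gives $\mathbb C^*$ with $d\eta^2=(\zeta+L^2)\,d\zeta^2/\zeta^2$. In $\Sigma(p)$, the strips $\Pi_\alpha$ and $\Pi_\beta+2\pi i\alpha$ join to form $\Pi_L$ wherever $\operatorname{Re}\eta>-2\pi\operatorname{Im}\alpha$.

By scaling and compactness in $\arg L$, the rest of $\Pi_L$ lies in a disc $|\zeta|\le\varrho=o(|L|^2)$. So $\lambda$ is univalent on $|\zeta|>\varrho$, omits $0$ and $1$, and is asymptotic to $\zeta/X^2$. The omitted set of such a function has diameter at most $4\varrho/|X|^2$. Hence $|X|^2\le4\varrho$. ∎

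## 4. Grafted surfaces

For $p\in\mathbb H^4$, build $G(p)$ from the same strips and half-plane. This time attach the lines of each triple, in counterclockwise order, to the sides of an ideal hyperbolic triangle in a round disc.

Use $e^\eta$ as a projective chart. In this chart the triangle on a lower line, or on $\partial H$, has vertices $0,\infty,-i$ in the right half-plane. The triangle on the upper line of $\Pi_q$ has vertices $0,\infty,ie^{2\pi iq}$. Thus $s$ is hyperbolic arclength from the foot of an altitude. Changes of chart are Möbius maps, so any chart continues to a multivalued, locally injective developing map $F$.

**Lemma 5.** The inverse of $F$ continues from each triangle to its whole circumscribed disc. The projective surface, together with the chart of $H$ up to translation of $\eta$, determines the type and $p$.

*Proof.* In the chart of a side, call $0\le\pm\operatorname{Im}\eta<t$ the outer ($+$) or inner ($-$) lune of angle $t$. Let $t_0$ be the least strip width. We claim that the inverse continues to every outer lune of angle $t\le\pi/2+t_0$.

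If the lune leaves its strip, the excess is an inner lune of the next triangle, of angle $t'\le\min(\pi/2,t-t_0)$. This is a one-sided hyperbolic neighbourhood of a side. It is therefore covered by that triangle and the disjoint outer lunes of angle $t'$ on its other two sides. Induction on $\lceil t/t_0\rceil$ proves the claim. Taking $t=\pi/2$ gives the disc.

It follows that the chart of $H$ continues down to $\operatorname{Im}\eta=-\pi/2$. It continues across that line except at $-i\pi/2$, where it tends to a puncture. This fixes the translation, and hence the first triangle. Similarly, the first obstruction beyond a strip $\Pi_q$ is the single point $2\pi iq+i\pi/2$. This determines $q$ and the next triangle. Continuing in this way recovers all the pieces. ∎

**Lemma 6.** The surface $G(p)$ is a thrice-punctured sphere. In its normalized coordinate, again written $\lambda=\cosh^2\theta$, the following hold.

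1. In $H$, $\eta\sim2Z\sqrt\lambda$ for some $Z=Z(p)\ne0$, with the same branch convention as for $X$.
2. $\eta^2\theta_\eta^2\to1$ uniformly at the end $\infty$ of $H$ and of the strips. At the other ends $\theta_\eta$ decays exponentially.
3. A chart vanishing at the vertex $0$ or $1$ is asymptotic to a nonzero multiple of $\lambda^N$ or $(\lambda-1)^M$, respectively.
4. $-2\{F,\lambda\}=\tilde R/(\lambda^2(\lambda-1)^2)$ for a cubic $\tilde R=Z^2\lambda^3+\tilde Y\lambda^2+\cdots$.

*Proof.* Near a glued ray of $\Sigma$, take the flat coordinate $\xi$ in which the ray is $\xi>0$. The corresponding cusp of $G$ has a projective chart $x$ in which it is $\{\operatorname{Re}x\ge1,\ |\operatorname{Im}x|\le\frac12\}$. The adjacent strips are then given by $x=e^\xi\pm i/2$.

For large $\operatorname{Re}\xi$, define $h:\Sigma\to G$ by
$$x=e^\xi+i\chi(\operatorname{Im}\xi),$$
where $\chi$ increases smoothly from $-\frac12$ to $\frac12$ across a thin collar of the ray. Let $h$ be the identity outside the collars. Extend it quasiconformally over the three remaining compact hexagons.

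The Beltrami coefficient of $h$ and all its derivatives decay exponentially along the rays. By TWB, $h$ has a nonzero complex derivative at $0$ and $1$. At $\infty$ the coefficient is smooth in $1/\lambda$ and vanishes to infinite order. Elliptic regularity gives
$$h(\lambda)=h_1\lambda+h_0+O(1/\lambda),\qquad h_1\ne0.$$

The strip charts extend a fixed distance into the cusps, where they differ exponentially little from the flat coordinates. So assertions 1–3 follow from their flat counterparts and Cauchy's estimates.

Near the ends, $F\circ h$ is injective on flat discs of a fixed radius. By quasisymmetry, their images under $h$ contain discs of radius $\gtrsim|\lambda|$, $|\lambda-1|$ and $|\lambda|^{1/2}$ at the three ends, respectively. By Nehari's bound, $\{F,\lambda\}$ has at most double poles at $0$ and $1$, and is $O(1/\lambda)$ at $\infty$. Its leading coefficient follows from $F=e^\eta$ in $H$. ∎

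By assertion 2 the strips have finite $\theta$-area. Hence the proof of (10) applies to $Z$ as well.

Call $m$ *generic* if $\operatorname{Re}m>-\frac12$ and $\operatorname{Re}m\notin\frac12\mathbb Z$. Then $|\operatorname{Re}\sigma|<\frac14$. Every label has $p\in\mathbb H^4$, $N=n+\frac12$ and $M=\mu$. Different labels have different pairs (type, $p$).

**Proposition 7.** For generic $m$, the numbers $z_{abc}=\epsilon Z(p)$ are distinct and are exactly the zeros of $S_n(\cdot\,;\mu)$. At $z=z_{abc}$,
$$r=2\,\frac{(n+m)^2-1-\tilde Y}{z^2}-3. \tag{12}$$

*Proof.* **Monodromy.** Choose a projective chart $x$ in which the vertex at $\lambda=0$ is $x=\infty$. Let $x_0,x_1,\dots$ be its neighbouring vertices in counterclockwise order, where $x_0=-1$ and $x_1=1$ are the ends of $\partial H$. If the edge to $x_j$ carries $\Pi_q$, the gluing rule says
$$x_{j+1}-x_j=e^{-2\pi iq}(x_j-x_{j-1}).$$

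In type I the successive edges are $\alpha,\gamma,\beta$, all half-integers. The vertices are $-1,1,-1,1,-1$. The monodromy about $\lambda=1$ fixes $x_2$ and sends $x_1$ to $x_3$, so it fixes $\pm1$.

In type II the edges are $\alpha,\delta,\gamma,\delta,\beta$. With $\Theta=e^{-2\pi i\mu}$, we have $e^{2\pi i\alpha}=\Theta^{-\epsilon}-1$ and $e^{2\pi i\delta}=-\Theta^{(1+\epsilon)/2}$. The vertices are
$$-1,\ 1,\ t,\ -\epsilon,\ -t,\ 1,\ -1,\qquad t=\epsilon\frac{1+\Theta}{1-\Theta}.$$
The monodromy about $\lambda=1$ fixes $x_3=-\epsilon$ and sends $t\mapsto\infty\mapsto-t$. The fixed points of such a map sum to zero, so it too fixes $\pm1$.

In both types the monodromy about $\lambda=0$ is $x\mapsto-x$, and the vertex at $\lambda=1$ has $x=-\epsilon$.

**The developing map.** Put $F=\big(\frac{x-1}{x+1}\big)^\epsilon$ and $k=\sqrt\lambda$. By the monodromy calculation, $F_k/F$ is single-valued and even. Lemma 6 gives $F-1\sim\text{const}\cdot k^{2n+1}$ at $k=0$, and $F\sim\text{const}\cdot(1-k)^{-\mu}$ at $k=1$.

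In $H$ we have $F=\text{const}\cdot e^{\epsilon\eta}$. In the strips and cusps at $\infty$, one of $F^{\pm1}$ equals $\text{const}\cdot e^\xi+O(1)$. So near $k=\infty$ the function $F$ has no zeros or poles, and $\log|F|=O(|k|)$. Thus $F_k/F$ is rational, with value $2z$ at infinity, where $z=\epsilon Z$. Integration gives
$$F=\frac{g(k)P(k)}{g(-k)P(-k)},$$
where the polynomial $P$ collects the zeros of $F$ off $\pm1$. These zeros are simple.

Since $F$ is locally injective, the only zero of $F_k/F$ is $k=0$, of order $2n$. It has $2+2\deg P$ simple poles, so $\deg P=n-1$. Also $gP\in W_n$. Hence $\tau_n(z)=0$.

**Counting.** By Lemma 2, $\tau_{n-1}(z)\ne0$, so $P$ is a multiple of $P_{n-1}$. Thus $z$ determines $F$. It also determines the chart $\eta=\pm\log F+\text{const}$ of $H$ up to translation, since the two signs correspond under $k\mapsto-k$. By Lemma 5, $z$ determines the label. There are $n(n+1)/2$ labels, so we have found every zero.

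Finally, $\log F=2zk+\text{const}+2(\mu+\pi_{n-1})/k+O(k^{-3})$ at infinity. Hence
$$-2\{F,\lambda\}=\frac{z^2}\lambda-\frac{2z(\mu+\pi_{n-1})+3/4}{\lambda^2}+O(\lambda^{-3}).$$
The coefficient of $\lambda^{-2}$ is also $\tilde Y+2z^2$. Now (7) gives (12). ∎

## 5. Comparison of $Z$ and $X$

**Proposition 8.** Suppose $\operatorname{Re}q\ge c_1|p|$ for all entries, except possibly $\gamma$ in type II. For large $|p|$, the coefficients of $\tilde R-R$ are $O(1)$, with constants depending only on $c_1$. Moreover, for each fixed $p\in\mathbb H^4$, we have $Z(tp)/t\to X(p)$ as $t\to\infty$.

*Proof.* **Local models.** For each triple, form flat and grafted models by replacing the adjacent strips with half-planes. In the triple $(\gamma,\gamma,\delta)$, keep $\Pi_\gamma$. The flat model has $d\eta^2=\zeta\,d\zeta^2$, or $(\zeta+\gamma^2)(d\log\zeta)^2$ in the exceptional case.

The proof of Lemma 6 applies to these models. It gives a coordinate $\tilde\zeta$ on the grafted model with $\tilde\zeta\circ h=\zeta+O(1/\zeta)$. In the exceptional case we have instead $\tilde\zeta\circ h=\zeta+O(1)$, with $\tilde\zeta=0$ at the finite puncture. The same growth bounds show that the following Schwarzians are linear polynomials, and the end asymptotics identify them:
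$$-2\{F,\tilde\zeta\}=\tilde\zeta,\qquad\text{respectively}\qquad-2\{F,\log\tilde\zeta\}=\tilde\zeta+\gamma^2 .$$

Let $J$ be the conformal map from the grafted to the flat model defined by $\zeta\circ J=\tilde\zeta$. In each half-plane, $J(\eta)-\eta\to0$ as $\eta\to i\infty$. Since $\{F,\eta\}=-\frac12$, the chain rule gives
$$J'(\eta)^2=1+2\{\tilde\zeta,\eta\},\qquad\text{respectively}\qquad 1+2\{\log\tilde\zeta,\eta\}.$$
By Nehari's bound, for $\operatorname{Im}\eta$ above an absolute constant,
$$J'=1+O\big((\operatorname{Im}\eta)^{-2}\big),\qquad J=\eta+O(1/\operatorname{Im}\eta).$$
The constants are absolute. In particular they do not depend on $\gamma$.

**Patching.** Take $W=c_3|p|$ with $c_3$ small. Use a cutoff to interpolate between $J$ and the identity on $W/2\le\operatorname{Im}\eta\le W$. The resulting model maps are proper local homeomorphisms of degree one, hence homeomorphisms. They patch to a quasiconformal map $G(p)\to\Sigma(p)$ with Beltrami coefficient $O(|p|^{-2})$. In normalized coordinates this map is therefore $\lambda+O(|p|^{-2})$ on compact sets. For fixed $p$, Lemma 3 applied to the inverse maps for $tp$ gives $Z(tp)/X(tp)\to1$.

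By Lemma 4(a,b), the roots of $R$ lie in a fixed disc $|\lambda|<\varrho$, with $\varrho\geq2$. Also $|d\eta/d\lambda|\asymp|p|$ on $2\varrho\le|\lambda|\le4\varrho$. The ray $i\mathbb R_+\subset H$ starts at a root, so it meets $|\lambda|=3\varrho$ at height $\gtrsim|p|$. If $c_3$ is small, a $\lambda$-disc of fixed radius about this point lies in $H\cap\{\operatorname{Im}\eta>W\}$.

Our map is conformal on this disc and preserves $\eta$. On a smaller disc in $G$, Cauchy's estimates give
$$-2\{F,\lambda\}=\eta_\lambda^2-2\{\eta,\lambda\}=\frac{R(\lambda)}{\lambda^2(\lambda-1)^2}+O(1).$$
Thus the cubic $\tilde R-R$ is bounded on that disc, and so are its coefficients. ∎

The next estimate allows arbitrarily thin strips.

**Proposition 9.** For all $p\in\mathbb H^4$, $|Z(p)-X(p)|\le C(1+|X(p)|)^{1/3}$ with an absolute constant $C$.

*Proof.* **Step 1: a derivative bound.** Let $D$ be the hyperbolic norm of $d\theta$ at a point of one of the triangles. We claim that $D\le C|Z|^{-1/3}$ whenever $|Z|$ exceeds an absolute constant.

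By Lemma 5, $\theta$ is holomorphic on the circumscribed disc. By Bloch's theorem, it maps a subdomain univalently onto a disc of radius $\varrho=\min(1,c_4D)$, centred at some $\theta_0$. Here $c_4>0$ is absolute. This disc avoids $\frac{\pi i}2\mathbb Z$, so $\cosh^2$ is injective on it.

Put $\lambda_0=\cosh^2\theta_0$ and $\Lambda=|\lambda_0(\lambda_0-1)|$. By Koebe's theorem, $F$ is univalent in $\lambda$ on the disc of radius $\varrho_1=\frac12\varrho\Lambda^{1/2}$ about $\lambda_0$. This disc omits $0$ and $1$, so $\varrho_1\le2\Lambda$, that is, $\varrho\le4\Lambda^{1/2}$.

On the disc of half that radius, Nehari's bound gives $|\tilde R|\le C\Lambda^2\varrho_1^{-2}$. Cauchy's estimate for the leading coefficient gives $|Z|^2\varrho_1^3\le C\Lambda^2\varrho_1^{-2}$. Hence
$$|Z|^2\varrho^5\le C\Lambda^{-1/2}\le C'/\varrho,$$
which proves the claim.

**Step 2: approximate homogeneity.** Sum $\int_{-T}^Ts\,\theta_s^2\,ds$ over the nine boundary lines, and let $T\to\infty$. Apply Cauchy's theorem to $\eta\theta_\eta^2\,d\eta$, using Lemma 6(2). The two lines of $\Pi_q$ together contribute $2\pi iq\int\theta_\eta^2d\eta$. The line $\partial H$ contributes $-\pi i$. By (10) for $Z$, the sum tends to
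$$\pi i\Big(\sum_q q\,\partial_q\log Z-1\Big).$$

Now group the same integrals by triangles. Extend the boundary field $s\partial_s$ to one fixed smooth vector field $\mathbf v$ on the ideal triangle, equal to $(\operatorname{Re}x)\log(\operatorname{Re}x)\,\partial_x$ far out in each cusp. There $|\bar\partial\mathbf v|=\frac12(1+\log\operatorname{Re}x)$, while the hyperbolic area element is $(\operatorname{Re}x)^{-2}dA_x$. So $\bar\partial\mathbf v$ is integrable.

Apply Stokes' theorem to $\mathbf v\,\theta_x^2\,dx$. The segments that truncate the cusps contribute $O(Te^{-T})$. Hence each triangle contributes at most $C\sup D^2$ in the limit. With $Z_t=Z(tp)$, Step 1 now gives
$$\Big|t\frac{d}{dt}\log\frac{Z_t}t\Big|\le C|Z_t|^{-2/3}\le\frac12\qquad\text{whenever }|Z_t|\ge C_1,$$
where $C_1$ is absolute.

**Step 3: integration.** If $|Z_1|\ge C_1$, then $|Z_t|\ge t^{1/2}|Z_1|$ for $t\geq1$. Integrating to infinity and using Proposition 8 gives $|\log(X/Z_1)|\le3C|Z_1|^{-2/3}$. This implies the estimate.

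If $|Z_1|<C_1$, then $|Z_{t_0}|=C_1$ for some $t_0>1$, because $Z_t\to\infty$. The first case, applied to $t_0p$, bounds $t_0|X|$ by an absolute constant. So both $Z$ and $X$ are bounded. ∎

## 6. Proofs of the theorems

**Theorem 1.** For generic $m$, combine Propositions 7 and 9. For other $m$, pass to the limit from $m+t$ along a sequence $t\downarrow0$ on which all labelled zeros converge. The types and signs are eventually constant. The points $X_{abc}$ converge by Lemma 4(c), or by Lemma 4(d) in type II when $\cos\pi m=0$. ∎

**Theorem 2, part 1.** Suppose first that $\kappa$ is finite. The vectors $p/n$ differ by $o(1)$, uniformly, from the arguments of $y_0$ or $y_\pm$ at nearby points of their domains. The two signs in type II alternate with $c$. Theorem 1, Lemma 4(c) and Riemann sums give the distribution and the confinement.

If $\kappa=-\infty$, then $\operatorname{Im}m\to0$, and type II labels have $\operatorname{Im}\alpha/n\to+\infty$. Lemma 4(d) gives $X_{abc}=o(n)$ for these labels, and the same conclusion follows.

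This argument covers the polynomials with parameter $\mu$. It covers those with parameter $\mu-1$ when $\operatorname{Re}m\ge\frac12$.

It remains to treat $\mu-1$ along subsequences with $0\le\operatorname{Re}m<\frac12$. Then $\nu_1=0$, and after a negligible perturbation $\operatorname{Re}m>0$. By (3), the zeros are the negatives of those for $-m$, whose labels are all of type II. They therefore have the reflected distribution of $\rho_{-\nu,\kappa}$, and accumulate only on its support. This reflection equals $\rho_{\nu,\kappa}$. Indeed, the limits (4) can be realized with purely imaginary $\mu$, and then the argument above applies to both $\mu$ and $-\mu$.

Lemma 2 excludes cancellation.

**Theorem 2, part 2.** Let $y=z/n$ range over compact subsets of $\Omega\setminus\{0,\infty\}$. By part 1, $\pi_j=-S_j'/S_j$ and $f_j$ are $O(n)$ for $j=n-1,n$. By (9), $f_nf_{n-1}=\mu^2-(n+z\omega)^2$, so $\omega=O(1)$.

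If $u$ or $1/u$ were small at some point, the Riccati equation (8) would give it a nearby zero, contrary to part 1. So both are bounded. Cauchy's estimates give $u'=O(n^{-1})$ and $u''=O(n^{-2})$. Equation (1) becomes
$$u^4+\frac{Au^3+Bu}{z}-1=O(n^{-2}).$$

By the maximum principle and Montel's theorem, the functions $u_n(ny)$ have holomorphic subsequential limits on all of $\Omega$. Each limit is a root of the stated quartic and equals $1$ at $\infty$, so it is $V$. Away from $0$, $\infty$ and the finitely many zeros of the discriminant, the implicit function theorem gives the error bound. The maximum principle extends it to those points. ∎

**Theorem 3.** For an interior label, $m=O(n)$, and Lemma 4(a,b) gives $|X|\asymp n$ and $Y=O(n^2)$. For generic $m$, Proposition 8 gives $Z^2=X^2+O(1)$ and $\tilde Y=Y+O(1)$. Proposition 9 fixes the sign, so $z_{abc}=X_{abc}+O(1/n)$. By (12),
$$2r(z_{abc})=\hat A^2-\hat C+O(n^{-2}).$$
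Both estimates pass to nongeneric $m$ by continuity, using (7) for $r$. Lemma 1 now gives the approximation and the correspondence of poles and zeros.

To prove double periodicity, take any sequence of interior labels with $n\to\infty$. Pass to a subsequence on which the type and sign are fixed, and $p/n$ and the coefficients of (5) converge. Let $y(a,b)$ be the corresponding limit map. Lemma 4(c) and Cauchy's estimates give convergence of the derivatives in $a$ and $b$.

Shifting $(a,b)$ by a fixed $(j,l)\in(2\mathbb Z)^2$ therefore shifts $z_{abc}$ by $j\,y_a+l\,y_b+o(1)$. These points are distinct simple poles of $u_n$. By Lemma 1, the numbers $j\,y_a+l\,y_b$ are distinct poles of the limiting function $U$. Its poles are discrete, so $y_a$ and $y_b$ are linearly independent over $\mathbb R$.

Thus $y$ is a local diffeomorphism. The limiting quartic has simple roots, because otherwise the poles of $U$ would lie on finitely many lines. Hence $U$ is doubly periodic for all large $n$.

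Finally assume (4). Allow real labels, keeping the type and sign fixed. The rescaled maps $X_{abc}/n$ converge locally in $C^1$ to the local diffeomorphisms $y_0,y_\pm$. So their images of suitable compact sets eventually cover $K$. Rounding to an integer label of the correct parity changes $X_{abc}$ by $O(1)$. ∎

**Corollary.** By [BM, Theorem 2], $u_n$ is within $O(1/n)$ of their elliptic approximation away from its poles and zeros. That approximation solves an equation of the form (5). By Cauchy's estimates, the initial data of the two functions agree to $O(1/n)$ at a regular point. Lemma 1 gives a one-to-one correspondence of all poles and zeros. So there are no extra pairs, and the counts in [BM, Theorem 3] transfer to $u_n$. ∎

## References

- [BLMP] A. Barhoumi, O. Lisovyy, P. D. Miller, A. Prokhorov, *Painlevé-III monodromy maps under the $D_6\to D_8$ confluence and applications to the large-parameter asymptotics of rational solutions*, SIGMA 20 (2024), 019.
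- [BM] T. Bothner, P. D. Miller, *Rational solutions of the Painlevé-III equation: large parameter asymptotics*, Constr. Approx. 51 (2020); arXiv:1808.01421.
- [BS] T. Bridgeland, I. Smith, *Quadratic differentials as stability conditions*, Publ. Math. IHÉS 121 (2015).
- [CLL] P. A. Clarkson, C.-K. Law, C.-H. Lin, *A constructive proof for the Umemura polynomials of the third Painlevé equation*, SIGMA 19 (2023), 080.
- [D] D. Dumas, *The Schwarzian derivative and measured laminations on Riemann surfaces*, arXiv:math/0510365.
- [G] S. Gupta, *Asymptoticity of grafting and Teichmüller rays*, Geom. Topol. 18 (2014).
- [GG] S. Ghosh, S. Gupta, *Meromorphic projective structures: signed spaces, grafting and monodromy*, arXiv:2311.14299.
- [GM] S. Gupta, M. Mj, *Meromorphic projective structures, grafting and the monodromy map*, arXiv:1904.03804.
- [KM] K. Kajiwara, T. Masuda, *On the Umemura polynomials for the Painlevé III equation*, Phys. Lett. A 260 (1999).
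- [LV] O. Lehto, K. I. Virtanen, *Quasiconformal Mappings in the Plane*, Springer, 1973.
- [MR] D. Masoero, P. Roffelsen, *Poles of Painlevé IV rationals and their distribution*, SIGMA 14 (2018), 002.
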